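\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\setminus}{\smallsetminus}
\def\card{\#\,}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calG{\mathcal{G}}
\def\calM{\mathcal{M}}
\def\calV{\mathcal{V}}
\def\calZ{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Affine preservers of non-singularity:\\ large subspaces and singular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

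\begin{abstract}
Let $\K$ be a field with more than two elements, and $\calV$ an affine subspace of $\Mat_n(\K)$ with codimension at most $n-2$.
We prove that every affine embedding of $\calV$ into $\Mat_n(\K)$ which sends non-singular matrices to non-singular matrices
has the form $M \mapsto PMQ$ or $M \mapsto PM^tQ$. Over $\F_2$, the same holds up to codimension $n-3$,
and both bounds are optimal. We also settle the linear case over $\F_2$, thereby solving a problem of
de Seguins Pazzis for all finite fields. When $\calV=\Mat_n(\K)$, we remove the injectivity assumption:
if $\card \K>2$, an affine endomorphism which stabilizes $\GL_n(\K)$ either is linear or takes only non-singular values.
This fails over $\F_2$ for every $n \geq 2$.
\end{abstract}

\section{Introduction}

We fix a field $\K$ and an integer $n \geq 2$, and we write $E:=\K^n$, with canonical basis $(e_1,\dots,e_n)$.
As usual, $\Mat_n(\K)$ is the algebra of $n \times n$ matrices $M=(m_{i,j})$ over $\K$, the $E_{i,j}$ are its matrix units,
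and $\GL_n(\K)$ is its group of units. Affine subspaces are always non-empty, and one is called \textbf{singular}
if it does not meet $\GL_n(\K)$. The basic examples are
$$\calM_y:=\{M \mid My=0\} \quad \text{and} \quad \calM^y:=\{M \mid y^tM=0\} \qquad (y \in E \setminus \{0\}).$$

\noindent Given an affine subspace $\calV$ of $\Mat_n(\K)$, a \textbf{preserver} on $\calV$ is an affine map
$u : \calV \rightarrow \Mat_n(\K)$ such that
$$u\bigl(\calV \cap \GL_n(\K)\bigr) \subset \GL_n(\K).$$
The maps $M \mapsto PMQ$ and $M \mapsto PM^tQ$, with $P$ and $Q$ in $\GL_n(\K)$, are preservers on $\Mat_n(\K)$.
They make up the \emph{Frobenius group} $\calG_n(\K)$.
Our starting point is the following result, due to Dieudonn\'e \cite{Dieudonne} for linear maps and to
de Seguins Pazzis \cite{dSPaff} for affine ones.

\begin{theo}\label{known}
Let $u$ be a bijective preserver on $\Mat_n(\K)$. If $u$ is linear, or if $(n,\card \K) \neq (2,2)$, then $u \in \calG_n(\K)$.
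\end{theo}

\noindent It is also shown in \cite{dSPaff} that the bijective preservers on $\Mat_2(\F_2)$ are not all linear, and that they form a group
isomorphic to $\mathfrak{S}_6$.

\vskip 2mm
\noindent Theorem \ref{known} requires $u$ to be bijective and to be defined everywhere. For \emph{linear} maps,
each requirement has been relaxed. The singular linear preservers on $\Mat_n(\K)$ are determined in \cite{dSPsing};
see also Rodman and \v{S}emrl \cite{RodmanSemrl} for preservers of full rank, and \v{S}emrl \cite{Semrl} for central simple algebras.
An affine counterpart was deemed unlikely in \cite{dSPaff}, because any affine map with unipotent upper triangular values is a preserver.
Subspaces are the topic of \cite{dSPlarge}. It is proved there that an injective linear preserver $u$ on a linear subspace $V$ with
$\codim V \leq n-2$ extends to an element of $\calG_n(\K)$, hyperplanes of $\Mat_3(\F_2)$ aside, under any one of three additional assumptions:
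$u$ also sends singular matrices to singular matrices; $u(V)=V$; or $\K$ is infinite.
Whether one can do without an additional assumption over finite fields is posed there as an open problem, right after Theorem 3.
To our knowledge, it has remained open.

\vskip 2mm
\noindent Like these works, ours rests on the structure of large singular subspaces:

\begin{theo}\label{singular}
Let $\calZ$ be a singular affine subspace of $\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item One has $\codim \calZ \geq n$. If equality holds and $(n,\card \K) \neq (2,2)$, then $\calZ$ equals some $\calM_y$ or some $\calM^y$.
\item If $\codim \calZ \leq 2n-3$, then $\calZ$ is included in some $\calM_y$ or some $\calM^y$.
\item Assume that $n \geq 3$ and $\codim \calZ=2n-2$. If $\card \K=2$, assume also that $\calZ$ is a linear subspace and $n \neq 3$.
Then either $\calZ$ is included in some $\calM_y$ or some $\calM^y$, or
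$$\calZ=\{M \mid \forall (a,b) \in F \times G, \; a^tMb=0\}$$
for linear subspaces $F$, $G$ of $E$ with $\{\dim F,\dim G\}=\{2,n-1\}$.
\end{enumerate}
\end{theo}

\noindent Statement (a) is Dieudonn\'e's \cite{Dieudonne}. The other two are de Seguins Pazzis's extensions of a theorem of Atkinson and Lloyd \cite{AtkLloyd},
read for square matrices of rank at most $n-1$. Statement (b) is the first classification theorem of \cite{dSPrevisited}.
Statement (c) comes from the refined first classification theorem of \cite{dSPrevisited} and the remark which follows it when $\card \K>2$,
and from \cite{dSPclass} when $\card \K=2$.

\vskip 2mm
\noindent In Section \ref{local}, we study the maps $M \mapsto u(M)x$ through their zero sets.
This idea goes back to \cite{Dieudonne}; it is used in \cite{dSPsing,dSPlarge}, and studying $u$ through these maps is the localization technique of \cite{RodmanSemrl}.
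A difficulty specific to affine maps is that the zero sets may be empty.
In Section \ref{endo}, we overcome it for endomorphisms by means of Chevalley's theorem.
Section \ref{embed} deals with subspaces. There, we confine all troublesome vectors to a few subspaces of codimension at least $2$,
and then compare the maps $M \mapsto u(M)x$ with the maps $M \mapsto z^tu(M)$. We do not use the preserver theorems of \cite{dSPsing,dSPlarge}.
The last section is about $\F_2$.

\vskip 2mm
\noindent Here are our two main results.

\begin{theo}\label{mainembed}
Let $\calV$ be an affine subspace of $\Mat_n(\K)$ with codimension $c$, and let $u$ be an injective preserver on $\calV$.
Then $u$ is the restriction of an element of $\calG_n(\K)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\card \K>2$ and $c \leq n-2$;
\item $\card \K=2$ and $c \leq n-3$;
\item $\card \K=2$, $c=n-2$, $n \neq 3$, and both $\calV$ and $u$ are linear.
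\end{enumerate}
The bounds on $c$ in (a) and (b) are optimal for every $n$, and the restriction $n \neq 3$ in (c) is necessary.
\end{theo}

\noindent Theorem \ref{known} is the case $c=0$, and the problem of \cite{dSPlarge} is solved by taking $\calV$ and $u$ linear.
The exception $\Mat_2(\F_2)$ turns out to be the first term of an infinite family, which lives in codimension $n-2$.

\begin{theo}\label{mainendo}
Let $u$ be an affine endomorphism of $\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item If $\card \K>2$, then $u$ is a preserver if and only if one of the following holds:
\begin{enumerate}[(i)]
\item all the values of $u$ are non-singular;
\item $u \in \calG_n(\K)$;
\item $u$ is $M \mapsto \alpha(My)$ or $M \mapsto \alpha(M^ty)$, where $y \in E \setminus \{0\}$ and
$\alpha : E \rightarrow \Mat_n(\K)$ is a linear map which sends $E \setminus \{0\}$ into $\GL_n(\K)$.
\end{enumerate}
In particular, a preserver which takes at least one singular value is linear.
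\item If $\card \K=2$ and $n \geq 3$, then $u$ is a preserver if and only if it satisfies (i), (ii) or
\begin{enumerate}
\item[(iii$'$)] the set $\Sing(u):=\{M \mid \det u(M)=0\}$ equals some $\calM_y$ or some $\calM^y$.
\end{enumerate}
\item For every $n \geq 2$, some non-linear affine endomorphism of $\Mat_n(\F_2)$ satisfies (iii$'$).
\end{enumerate}
\end{theo}

\noindent The maps in (iii) are the singular linear preservers found in \cite{dSPsing}.
Thus, outside of $\F_2$, the obstruction pointed out in \cite{dSPaff}, namely type (i), is the only one.

\section{Localizing an affine preserver}\label{local}

We identify $E \otimes E$ with the dual space of $\Mat_n(\K)$, by viewing $a \otimes b$ as the form $M \mapsto a^tMb$.
For an affine subspace $\calZ$, we denote by $\calZ^\bot$ the space of linear forms which are constant on $\calZ$. Hence
$$\dim \calZ^\bot=\codim \calZ, \qquad (\calM_y)^\bot=E \otimes y, \qquad (\calM^y)^\bot=y \otimes E.$$
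We will often use the fact that tensors $a_1 \otimes b_1,\dots,a_d \otimes b_d$ are linearly independent as soon as the $b_i$ are linearly independent
and the $a_i$ are non-zero.

\vskip 2mm
\noindent Let $u$ be a preserver on an affine subspace $\calV$ of codimension $c \leq n-2$, and set $N:=\calV^\bot$, so that $\dim N=c$.
We extend the linear part $\vec{u}$ of $u$ to an endomorphism of $\Mat_n(\K)$, which we choose bijective if $u$ is injective.
Let $\theta : E \otimes E \rightarrow E \otimes E$ be the dual map of this extension. For $x \in E$, we set
$$\calZ_x:=\{M \in \calV \mid u(M)x=0\} \quad \text{and} \quad A_x:=N+\theta(E \otimes x).$$
Note that $\dim A_x \leq n+c$ and $A_{x \pm x'} \subset A_x+A_{x'}$.
If $x \neq 0$ and $\calZ_x \neq \emptyset$, then \emph{$\calZ_x$ is a singular affine subspace and $\calZ_x^\bot=A_x$.}

\begin{Def}
A vector $x \in E$ is \textbf{right-regular} for $u$ if there are $P \in \GL_n(\K)$ and $y \in E \setminus \{0\}$ such that
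$$N \cap (E \otimes y)=\{0\} \quad \text{and} \quad \forall M \in \calV, \; u(M)x=PMy.$$
It is \textbf{left-regular} if there are $P \in \GL_n(\K)$ and $w \in E \setminus \{0\}$ such that
$$N \cap (w \otimes E)=\{0\} \quad \text{and} \quad \forall M \in \calV, \; u(M)x=PM^tw.$$
It is \textbf{regular} if it is right-regular or left-regular.
\end{Def}

\noindent One has $A_x=N \oplus (E \otimes y)$ in the first case, and $A_x=N \oplus (w \otimes E)$ in the second one.
Replacing $\calV$ with $\calV^t$ and $u$ with $M \mapsto u(M^t)$ exchanges the two cases: we call this \emph{transposing the source}.

\begin{lemme}\label{factor}
Let $x$ and $y$ be non-zero vectors, with $\calZ_x \neq \emptyset$.
If $\calZ_x \subset \calM_y$ and $N \cap (E \otimes y)=\{0\}$, then $x$ is right-regular.
If $\calZ_x \subset \calM^y$ and $N \cap (y \otimes E)=\{0\}$, then $x$ is left-regular.
\end{lemme}

\begin{proof}
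It suffices to prove the first statement. On the translation vector space of $\calV$, consider the linear maps
$f : M \mapsto \vec{u}(M)x$ and $g : M \mapsto My$. The assumptions show that $\Ker f \subset \Ker g$ and that $g$ has rank $n$.
As $f$ has rank at most $n$, the two kernels are equal, and $f=Pg$ for some $P \in \GL_n(\K)$.
The affine maps $M \mapsto u(M)x$ and $M \mapsto PMy$ on $\calV$ then have the same linear part, and both vanish on $\calZ_x$. Hence they are equal.
\end{proof}

\begin{lemme}\label{mixed}
If $x$ is right-regular and $x'$ is left-regular, then $A_{x+x'}$ includes no subspace of the form $E \otimes v$ or $v \otimes E$ with $v \neq 0$.
\end{lemme}

\begin{proof}
Write $A_x=N \oplus (E \otimes y)$ and $A_{x'}=N \oplus (w \otimes E)$. By symmetry, we need only rule out
$E \otimes v \subset A_{x+x'}$. The image of $A_x+A_{x'}$ in $(E/\K w) \otimes (E/\K y)$ is that of $N$, so its dimension is less than $n-1$.
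The inclusion would therefore force $v \in \K y$. Then $A_x \subset A_{x+x'}$, with equality because $\dim A_x=n+c$.
It would follow that $A_{x'} \subset A_x+A_{x+x'}=A_x$, and so $A_x$ would include $E \otimes y+w \otimes E$.
This is absurd, as the latter has dimension $2n-1>n+c$.
\end{proof}

\section{The case of an endomorphism of $\Mat_n(\K)$}\label{endo}

In this section, we prove statements (a) and (b) of Theorem \ref{mainendo}. The listed maps are obviously preservers.
Conversely, let $u$ be a preserver on $\calV=\Mat_n(\K)$, with $(n,\card \K) \neq (2,2)$. Here $N=\{0\}$. We set
$$X:=\Ker u(0).$$

\begin{lemme}\label{kernel}
If $x \not\in X$, then $\calZ_x=\emptyset$. The non-zero vectors of $X$ are either all right-regular or all left-regular.
\end{lemme}

\begin{proof}
Let $x \neq 0$ be such that $\calZ_x \neq \emptyset$. As $\codim \calZ_x \leq n$, Theorem \ref{singular}(a) shows that $\calZ_x$ is some $\calM_y$ or some $\calM^y$.
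Hence $x$ is regular by Lemma \ref{factor}, and $x \in X$ because $0 \in \calZ_x$. Conversely, $0 \in \calZ_x$ for all $x \in X$,
so every non-zero vector of $X$ is regular.

Assume that $X$ contains a right-regular vector $x$ and a left-regular vector $x'$.
Then $A_x \neq A_{x'}$ since $n \geq 2$, whence $x+x' \neq 0$. Thus $x+x'$ is regular, which contradicts Lemma \ref{mixed}.
\end{proof}

\noindent If $X=\{0\}$, then $u$ satisfies (i). Assume from now on that $X \neq \{0\}$. After transposing the source if necessary, we have
matrices $P_x \in \GL_n(\K)$ and non-zero vectors $y_x$, for $x \in X \setminus \{0\}$, such that
\begin{equation}\label{locX}
\forall M \in \Mat_n(\K), \; u(M)x=P_xMy_x, \qquad \text{and} \qquad \Sing(u)=\bigcup_{x \in X \setminus \{0\}} \calM_{y_x}.
\end{equation}

\begin{lemme}\label{dichotomy}
If the vectors $y_x$ are not all collinear, then $u \in \calG_n(\K)$.
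\end{lemme}

\begin{proof}
Sending $P \otimes y$ to $M \mapsto PMy$ defines an isomorphism from $\Mat_n(\K) \otimes E$ to the space of linear maps from $\Mat_n(\K)$ to $E$.
Hence $x \mapsto P_x \otimes y_x$, extended by $0$ at $0$, is linear on $X$.
It is classical that the tensors in a vector space of pure tensors share their first factor or share their second factor.
The latter is excluded here. After rescaling, we may therefore assume that all the $P_x$ equal a single matrix $P$, and that $x \mapsto y_x$ extends to
a linear isomorphism from $X$ to a subspace $Y$ of $E$. If $Y=E$, then $X=E$ and $u$ has the form $M \mapsto PMQ$ with $Q \in \GL_n(\K)$, as claimed.

Assume that $Y \neq E$. Since $u(0)$ is singular, we can pick $z \neq 0$ with $u(0)^tz=0$.
By Lemma \ref{kernel}, $z$ is regular for the preserver $M \mapsto u(M)^t$. There are two possibilities, in which $Q$ is non-singular and $v \neq 0$.
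\begin{itemize}
\item $u(M)^tz=QMv$ for all $M$. Computing $z^tu(M)x$ in two ways gives $P^tz \otimes y_x=Q^tx \otimes v$ for all $x \in X \setminus \{0\}$.
Then all the $y_x$ belong to $\K v$, contrary to our assumption.
\item $u(M)^tz=QM^tv$ for all $M$. Then $\calM^v \subset \Sing(u)$. Yet $\calM^v$ contains a matrix whose kernel is a line not included in $Y$,
and this contradicts \eqref{locX}. \qedhere
\end{itemize}
\end{proof}

\noindent In the remaining case, we may assume that all the $y_x$ equal a single vector $y$. Then $\Sing(u)=\calM_y$, and statement (b) is proved.
For statement (a), we must show that $X=E$. This is where $\F_2$ parts from the other fields.

\begin{lemme}\label{poly}
Assume that $\card \K>2$. Let $X$ be a non-zero linear subspace of $E$, and $f$ be a polynomial on $E$ with degree at most $n$ such that
$$\{x \in E \mid f(x) \neq 0\}=X \setminus \{0\}.$$
Then $X=E$.
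\end{lemme}

\begin{proof}
Set $k:=\dim X$ and $r:=n-k$, and assume that $r>0$. Choose coordinates $(a,b) \in \K^k \times \K^r$ in which $X$ is defined by $b=0$.
The non-zero polynomial $b_1f$ vanishes everywhere on $E$, so $\K$ is finite, say with $q \geq 3$ elements. Consider the polynomial
$$g(a):=\sum_{b \in \K^r} f(a,b).$$
Since $\sum_{t \in \K}t^j=0$ whenever $0 \leq j<q-1$, the only monomials of $f$ which contribute to $g$ have degree at least $q-1$ in each $b_i$.
Therefore
$$\deg g \leq n-r(q-1) \leq n-2r<k.$$
On the other hand, $g(a)=f(a,0)$ for all $a \in \K^k$, so $0$ is the only zero of $g$.
This contradicts Chevalley's theorem \cite{Chevalley}: over a finite field, a polynomial in $k$ variables which has degree less than $k$ and vanishes at $0$ has another zero.
\end{proof}

\noindent Assume that $\card \K>2$, and choose $h \in E$ with $h^ty=1$. For $x \in E$, consider the endomorphism
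$$T(x) : v \longmapsto \vec{u}(vh^t)\,x$$
of $E$. It depends linearly on $x$. If $x \in X \setminus \{0\}$, then $T(x)=P_x$ by \eqref{locX}, so $T(x)$ is non-singular.
If $x \not\in X$, then $-u(0)x$ is not in the range of $T(x)$, because $\calZ_x=\emptyset$; so $T(x)$ is singular.
Lemma \ref{poly} thus applies to $f(x):=\det T(x)$, and it yields $X=E$. In other words, $u$ is linear.

By \eqref{locX}, $u$ now vanishes on $\calM_y$, so that $u(M)=\alpha(My)$ for some linear map $\alpha$.
Every non-zero vector of $E$ can be written $My$ with $M \in \GL_n(\K)$, hence $\alpha$ sends $E \setminus \{0\}$ into $\GL_n(\K)$.
This proves statement (a).

\vskip 3mm
\noindent As a consequence, the bijectivity assumption in Theorem \ref{known} can be replaced with a lower bound of about $n^2/2$ on the rank.

\begin{cor}\label{rank}
Let $n \geq 3$, and let $u$ be a preserver on $\Mat_n(\K)$ whose range has dimension $d$.
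If $d>\binom{n}{2}+1$, or if $d>\binom{n}{2}$ and $\card \K>2$, then $u \in \calG_n(\K)$.
\end{cor}

\noindent The second bound is optimal, as one sees with an affine map onto the space of unipotent upper triangular matrices.

\begin{proof}
An affine subspace of $\Mat_r(\K)$ which is included in $\GL_r(\K)$ has dimension at most $\binom{r}{2}$, whatever the field \cite{dSPrank,Quinlan}.
This rules out type (i). Type (iii) has $d=n \leq \binom{n}{2}$. It remains to bound $d$ for type (iii$'$), say with $\Sing(u)=\calM_y$.

For a non-zero $x \in \Ker u(0)$, the space $\calZ_x$ is included in $\calM_y$ and has codimension at most $n$, so it equals $\calM_y$.
Together with Lemma \ref{kernel}, this shows that all the matrices of $u(\calM_y)$ have the same kernel as $u(0)$.
Using $M \mapsto u(M)^t$, we see that they also have the same range.
Hence $u(\calM_y)$ identifies with an affine space of non-singular $r \times r$ matrices, where $r<n$ is the rank of $u(0)$.
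We conclude that $d \leq n+\binom{n-1}{2}=\binom{n}{2}+1$.
\end{proof}

\section{The case of a large affine subspace}\label{embed}

We turn to Theorem \ref{mainembed}. If $n=2$, then $c=0$ and Theorem \ref{known} applies.
We therefore assume that $n \geq 3$, that $u$ is injective, and that we are in one of the cases (a), (b) or (c).
We keep the notation of Section \ref{local}; now $\theta$ is bijective.

The map $u^t : M \mapsto u(M)^t$ satisfies the same assumptions as $u$. For this map, the role of $A_z$ is played by
$$B_z:=N+\theta(z \otimes E).$$

\noindent Small fields will be handled with the following elementary count.

\begin{lemme}\label{cover}
Let $H$ be a proper linear subspace of $E$, and $F_1,\dots,F_k$ be linear subspaces with codimension at least $s \geq 1$.
If $k<(\card \K)^s$, then $H \cup F_1 \cup \dots \cup F_k \neq E$. In particular, this holds over every field when $s=2$ and $k \leq 3$.
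\end{lemme}

\begin{proof}
This is well known if $\K$ is infinite. If $\card \K=q$ is finite, take a non-zero linear form $\ell$ which vanishes on $H$.
The affine hyperplane $\ell^{-1}\{1\}$ has $q^{n-1}$ points. It misses $H$, and each $F_i$ contains at most $q^{n-s-1}$ of its points.
\end{proof}

\subsection{Most vectors are regular}

Let us call a non-zero vector $x$ \textbf{exceptional} when $A_x=F \otimes G$ for subspaces $F$, $G$ of $E$ with $\{\dim F,\dim G\}=\{2,n-1\}$.
A non-empty $\calZ_x$ has codimension at most $n+c$, and in case (c) it is a linear subspace. In all three cases, Theorem \ref{singular} thus yields:
\begin{itemize}
\item[$(*)$] if $x \neq 0$ and $\calZ_x \neq \emptyset$, then $x$ is exceptional or $\calZ_x$ is included in some $\calM_y$ or some $\calM^y$.
\end{itemize}

\noindent The factors of the rank $1$ tensors of $N$ span spaces of dimension at most $c$, an observation which is already used in \cite{dSPclass}.
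The next lemma carries this bound over to the vectors $x$, even though several of them may correspond to the same $y$.

\begin{lemme}\label{three}
There are linear subspaces $X_0$, $X_1$, $X_2$ of $E$, each with dimension at most $c$, such that:
\begin{enumerate}[(i)]
\item $\calZ_x \neq \emptyset$ for every $x \not\in X_0$, and $X_0=\{0\}$ if $\calV$ and $u$ are linear;
\item every vector outside of $X_0 \cup X_1 \cup X_2$ is regular or exceptional.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $X_0$ be spanned by the vectors $x$ for which $\calZ_x=\emptyset$.
Let $X_1$ be spanned by the non-zero vectors $x$ such that $\emptyset \neq \calZ_x \subset \calM_y$ for some $y$ with $N \cap (E \otimes y) \neq \{0\}$.
Define $X_2$ likewise, with $\calM^y$ and $y \otimes E$. Then (i) is clear, and (ii) follows from $(*)$ and Lemma \ref{factor}.
Only the dimensions remain to be bounded.

Let $x_1,\dots,x_d$ be linearly independent vectors with $\calZ_{x_i}=\emptyset$. The affine map $M \mapsto u(M)x_i$ is not onto,
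so $M \mapsto z_i^tu(M)x_i$ is constant on $\calV$ for some $z_i \neq 0$. The $d$ tensors $\theta(z_i \otimes x_i)$ belong to $N$ and are linearly independent.
Hence $\dim X_0 \leq c$.

Next, assume that $X_1 \neq \{0\}$, and extract a basis $(x_1,\dots,x_d)$ from its given generators. Let $y_1,\dots,y_d$ be corresponding vectors, and set
$$\nu_i:=\dim \bigl(N \cap (E \otimes y_i)\bigr) \geq 1.$$
Let $Y$ be the span of the $y_i$, and let $m:=\dim Y$. We number the vectors so that $(y_1,\dots,y_m)$ is a basis of $Y$.
The space $A_{x_i}$ has dimension at most $n+c$, and it includes $N+E \otimes y_i$, which has dimension $n+c-\nu_i$.
Moreover, $N \cap (E \otimes Y)$ has dimension at least $\nu_1+\dots+\nu_m$. As $\theta$ is injective, we obtain
$$nd \leq \dim \sum_{i=1}^d A_{x_i} \leq \dim (N+E \otimes Y)+\sum_{i=1}^d \nu_i \leq nm+c+\sum_{i=m+1}^d \nu_i,$$
that is
\begin{equation}\label{defect}
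\sum_{i=m+1}^d (n-\nu_i) \leq c.
\end{equation}
Each $y_i$ belongs to some basis of $Y$ extracted from $(y_1,\dots,y_d)$, and the $m$ corresponding non-zero subspaces $N \cap (E \otimes y_j)$ are in direct sum.
Hence $\nu_i+(m-1) \leq c$. This gives both $m \leq c$ and $n-\nu_i \geq m+1$.
If $d=m$, we are done. Otherwise, \eqref{defect} yields
$$d=(d-m)+m \leq (d-m)(m+1) \leq c.$$
Thus $\dim X_1 \leq c$. Transposing the source gives $\dim X_2 \leq c$.
\end{proof}

\begin{lemme}\label{noexc}
No vector is exceptional.
\end{lemme}

\begin{proof}
Assume that $A_x=F \otimes G$ with $\{\dim F,\dim G\}=\{2,n-1\}$. Since $n \geq 3$,
$$\Sigma:=F \otimes E+E \otimes G$$
is a proper subspace of $E \otimes E$. It includes $A_x$, and hence $N$.
For every $z \neq 0$, the space $E \otimes x+z \otimes E$ has dimension $2n-1$, and therefore
\begin{equation}\label{cross}
\dim (A_x+B_z) \leq c+2n-1 \leq 3n-3.
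\end{equation}
We claim that $B_z \subset \Sigma$ whenever $z$ is regular or exceptional for $u^t$.
\begin{itemize}
\item Assume that $B_z=N+E \otimes y$. If $y \not\in G$, then $F \otimes G$ and $E \otimes y$ are in direct sum, and this sum has dimension $3n-2$,
contradicting \eqref{cross}. Hence $y \in G$.
\item If $B_z=N+w \otimes E$, then $w \in F$ for the same reason.
\item Assume that $B_z=F' \otimes G'$ with $\{\dim F',\dim G'\}=\{2,n-1\}$.
By \eqref{cross}, the space $A_x \cap B_z=(F \cap F') \otimes (G \cap G')$ has dimension at least $n-1$.
If we had $F' \not\subset F$ and $G' \not\subset G$, this dimension would be at most $(\dim F'-1)(\dim G'-1)=n-2$.
Hence $F' \subset F$ or $G' \subset G$.
\end{itemize}
The claim is proved. Now, $H:=\{z \in E \mid \theta(z \otimes E) \subset \Sigma\}$ is a linear subspace of $E$, and it is proper because $\theta$ is onto.
By Lemma \ref{three} applied to $u^t$, the space $E$ is the union of $H$ and of three subspaces of codimension at least $2$.
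This contradicts Lemma \ref{cover}.
\end{proof}

\noindent Every vector outside of $X_0 \cup X_1 \cup X_2$ is therefore regular. By Lemma \ref{cover}, \emph{the set $\Omega$ of regular vectors for $u$ spans $E$.}
So does the set $\Omega'$ of regular vectors for $u^t$.

\begin{lemme}\label{sametype}
The vectors of $\Omega$ are either all right-regular or all left-regular.
\end{lemme}

\begin{proof}
Let $x$ be right-regular and $x'$ be left-regular. If $x+x' \not\in X_0$, then $(*)$ and Lemma \ref{noexc} show that $A_{x+x'}$ includes some
$E \otimes v$ or some $v \otimes E$ with $v \neq 0$, contradicting Lemma \ref{mixed}. Hence $x+x' \in X_0$.

Assume that both kinds of vectors exist, and fix a right-regular vector $x_0$. Then $H:=\K x_0+X_0$ contains all the left-regular vectors,
and in turn all the right-regular ones. Thus $E=H \cup X_1 \cup X_2$ with $\dim H \leq c+1<n$, which contradicts Lemma \ref{cover}.
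\end{proof}

\subsection{Comparing rows with columns}

After transposing the source if necessary, we can choose, for each $x \in \Omega$, a matrix $P_x \in \GL_n(\K)$ and a non-zero vector $y_x$ such that
$$\forall M \in \calV, \quad u(M)x=P_xMy_x.$$

\begin{lemme}\label{samerank}
For all $x_1,\dots,x_k$ in $\Omega$, the families $(x_1,\dots,x_k)$ and $(y_{x_1},\dots,y_{x_k})$ have the same rank.
In particular, the vectors $y_x$ span $E$.
\end{lemme}

\begin{proof}
Let $X$ and $Y$ be the spans of these families. The sum of the $A_{x_i}$ equals both $N+\theta(E \otimes X)$ and $N+E \otimes Y$.
Hence $n \dim X$ and $n \dim Y$ differ by at most $c$, and $c<n$.
\end{proof}

\begin{lemme}\label{rows}
Every $z \in \Omega'$ is left-regular for $u^t$.
\end{lemme}

\begin{proof}
Otherwise, $u(M)^tz=QMv$ on $\calV$, for some matrix $Q$ and some $v \neq 0$. Computing $z^tu(M)x$ in two ways, we find that
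$$\forall x \in \Omega, \quad P_x^tz \otimes y_x-Q^tx \otimes v \in N.$$
By Lemma \ref{samerank}, we can choose $n-1$ vectors $x \in \Omega$ for which the $y_x$ are linearly independent modulo $\K v$.
The corresponding $n-1$ elements of $N$ have linearly independent images in $E \otimes (E/\K v)$. This contradicts $c \leq n-2$.
\end{proof}

\noindent For each $z \in \Omega'$, we can thus choose $Q_z \in \GL_n(\K)$ and $w_z \neq 0$ such that $N \cap (w_z \otimes E)=\{0\}$ and
\begin{equation}\label{rowform}
\forall M \in \calV, \quad z^tu(M)=w_z^tMQ_z.
\end{equation}
Once more, we compute $z^tu(M)x$ in two ways. This gives
\begin{equation}\label{compat}
\forall (x,z) \in \Omega \times \Omega', \quad P_x^tz \otimes y_x-w_z \otimes Q_zx \in N.
\end{equation}

\begin{lemme}\label{collinear}
For every $z \in \Omega'$, there is a linear subspace $U_z$ of $E$ with $\dim U_z \leq c$ such that
$Q_zx$ is a non-zero scalar multiple of $y_x$ for all $x \in \Omega \setminus U_z$.
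\end{lemme}

\begin{proof}
Let $U_z$ be spanned by the vectors $x \in \Omega$ for which $P_x^tz \not\in \K w_z$, and extract a basis $(x_1,\dots,x_d)$ from them.
The $y_{x_i}$ are linearly independent by Lemma \ref{samerank}. Hence the $d$ elements of $N$ given by \eqref{compat} have
linearly independent images in $(E/\K w_z) \otimes E$, and $d \leq c$.

Let $x \in \Omega \setminus U_z$. Then $P_x^tz=\lambda w_z$ for some $\lambda \neq 0$, and \eqref{compat} reads
$w_z \otimes (\lambda y_x-Q_zx) \in N$. As $N \cap (w_z \otimes E)=\{0\}$, we conclude that $Q_zx=\lambda y_x$.
\end{proof}

\subsection{Completing the proof}

\begin{prop}\label{sameQ}
The matrices $Q_z$, for $z \in \Omega'$, are all collinear.
\end{prop}

\begin{proof}
Let $z$ and $z'$ belong to $\Omega'$, and assume that $S:=Q_z^{-1}Q_{z'}$ is not a scalar matrix.
By Lemma \ref{collinear}, every vector outside of the five subspaces $X_0$, $X_1$, $X_2$, $U_z$ and $U_{z'}$ is an eigenvector of $S$.

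\vskip 2mm
\noindent \emph{Case (a).} By Lemma \ref{cover}, such a vector exists. Let $F$ be an eigenspace of $S$, and $F'$ be the sum of the other eigenspaces.
These are proper subspaces of $E$ with $F \cap F'=\{0\}$. As $n \geq 3$, they are not both hyperplanes.
Hence $E$ is the union of a proper subspace and of six subspaces of codimension at least $2$. Since $6<3^2$, this contradicts Lemma \ref{cover}.

\vskip 2mm
\noindent \emph{Case (b).} The only possible eigenvalue of $S$ in $\F_2$ is $1$. Hence $E$ is the union of the proper subspace $\Ker(S-I_n)$
and of five subspaces of codimension at least $3$. Since $5<2^3$, this contradicts Lemma \ref{cover}.

\vskip 2mm
\noindent \emph{Case (c).} Here $\K=\F_2$ and $X_0=\{0\}$. We show that $Q_zx=y_x$ for \emph{every} $x \in \Omega$.
By Lemma \ref{collinear}, we may assume that $x \in U_z$.
The subspaces $X_1+\K x$ and $X_2+\K x$ are proper, so their union has at most $3 \cdot 2^{n-2}$ elements.
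The space $U_z$ has fewer than $2^{n-2}$ non-zero elements. We can therefore pick $x'$ outside of these three subspaces.
Then neither $x'$ nor $x'':=x+x'$ belongs to $X_1 \cup X_2 \cup U_z$, so both belong to $\Omega \setminus U_z$.

The vectors $x$, $x'$, $x''$ are the three non-zero vectors of a plane. By Lemma \ref{samerank}, so are $y_x$, $y_{x'}$, $y_{x''}$. Hence
$$y_x=y_{x'}+y_{x''}=Q_zx'+Q_zx''=Q_zx.$$
The same holds with $z'$ instead of $z$. As $\Omega$ spans $E$, we get $S=I_n$, a contradiction.
\end{proof}

\noindent Write $Q_z=\lambda_zQ$, with $\lambda_z \in \K$ and a fixed $Q \in \GL_n(\K)$. Take a basis $(z_1,\dots,z_n)$ of $E$ in $\Omega'$, and define $P \in \Mat_n(\K)$
by $z_i^tP=\lambda_{z_i}w_{z_i}^t$ for all $i$. Then \eqref{rowform} shows that
$$\forall M \in \calV, \quad u(M)=PMQ.$$
Since $c<n$, the space $\calV$ contains a non-singular matrix by Theorem \ref{singular}(a). Its image is non-singular, and hence so is $P$.
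Thus $u$ extends to an element of $\calG_n(\K)$.

\vskip 2mm
\noindent To see that the bound in case (a) is optimal, consider the linear subspace of all $M$ such that $Me_1 \in \K e_1$, which has codimension $n-1$.
The translation $M \mapsto M+E_{1,2}$ preserves the determinant on it, and it is not linear.
(For $n \geq 3$, a linear counter-example on the transposed type of space is given in \cite{dSPlarge}.)
The optimality statements over $\F_2$ are proved in the next section.

\begin{Rem}
Without injectivity, the conclusion of Theorem \ref{mainendo} may already fail on a hyperplane.
Let $n \geq 3$, and assume that $\K$ has an extension of degree $n-1$. Its regular representation is a linear map
$\beta : \K^{n-1} \rightarrow \Mat_{n-1}(\K)$ which sends non-zero vectors to non-singular matrices.
On the hyperplane defined by $m_{n,1}=0$, the map
$$M \longmapsto \begin{bmatrix}
\beta(m_{1,1},\dots,m_{n-1,1}) & 0 \\
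0 & 1
\end{bmatrix}$$
is a non-linear preserver which takes a singular value. We do not classify the non-injective preservers on proper subspaces.
\end{Rem}

\section{The case of $\F_2$}

\subsection{Non-linear automorphisms in codimension $n-2$}

Let $V_n$ be the linear subspace of $\Mat_n(\F_2)$ defined by $m_{i,1}=0$ for all $i \geq 3$. It has codimension $n-2$, and $V_2=\Mat_2(\F_2)$.
The following example relies on the identity $t(t+1)=0$, as do the exceptional singular affine spaces of \cite{dSPaff,dSPrevisited}.

\begin{prop}
For every $n \geq 2$, the map
$$M \longmapsto M+(1+m_{1,1})\,E_{2,2}$$
is a non-linear affine automorphism of $V_n$ which preserves the determinant.
\end{prop}

\begin{proof}
This map is an involution of $V_n$, and it sends $0$ to $E_{2,2}$. It adds $(1+m_{1,1})\,\Delta$ to the determinant, where $\Delta$ is the minor of $M$
obtained by deleting the second row and the second column. The first column of that submatrix is $(m_{1,1},0,\dots,0)^t$.
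Hence $\Delta=0$ if $m_{1,1}=0$, whereas $1+m_{1,1}=0$ otherwise.
\end{proof}

\noindent The bound in case (b) of Theorem \ref{mainembed} is therefore optimal.
That $n=3$ must be excluded from case (c) is known from \cite{dSPlarge}, and it can be checked in the same way.
On $V_3$, one has $\Delta=m_{1,1}m_{3,3}$, so the linear involution $M \mapsto M+(m_{1,1}+m_{3,3})\,E_{2,2}$ preserves the determinant.
It sends $E_{1,1}$ to a matrix of rank $2$, so it does not extend to an element of $\calG_3(\F_2)$.
The proof of Theorem \ref{mainembed} is now complete.

\subsection{Non-linear endomorphisms with a singular value}

Let $C \in \Mat_n(\F_2)$ be the permutation matrix of an $n$-cycle, and set
$$u(M):=C+\sum_{i=1}^n (1+m_{i,1})\,E_{i,i}.$$
Only the identity and one $n$-cycle contribute to the expansion of $\det u(M)$, whence
$$\det u(M)=1+\prod_{i=1}^n (1+m_{i,1}).$$
This vanishes if and only if $Me_1=0$. Thus $\Sing(u)=\calM_{e_1}$, while $u(0)=C+I_n \neq 0$.
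This proves statement (c) of Theorem \ref{mainendo}.

\subsection{The endomorphisms of $\Mat_2(\F_2)$}

Theorem \ref{mainendo} leaves out one algebra, which can be dealt with directly. The bijective part of the next statement is due to
de Seguins Pazzis \cite{dSPaff}.

\begin{prop}
Restriction to $\GL_2(\F_2)$ is a bijection from the set of preservers on $\Mat_2(\F_2)$ to the set of maps
$f : \GL_2(\F_2) \rightarrow \GL_2(\F_2)$ which are bijective or have all their fibers of even cardinality.
\end{prop}

\begin{proof}
The six matrices of $\GL_2(\F_2)$ have sum zero, and they generate the $4$-dimensional affine space $\Mat_2(\F_2)$ (Lemma 5 of \cite{dSPaff}).
Hence this is the only non-trivial affine relation between them. A map $f : \GL_2(\F_2) \rightarrow \GL_2(\F_2)$ thus has at most one affine extension, and it has one
if and only if $\sum_P f(P)=0$, that is $\sum_Q \bigl(\card f^{-1}\{Q\}\bigr)\,Q=0$.
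The coefficients add up to $6$, which is even, so this holds if and only if they are all even or all odd.
The latter means that $f$ is bijective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AtkLloyd}
M.D. Atkinson, S. Lloyd, Large spaces of matrices of bounded rank,
\emph{Quart. J. Math. Oxford (2)} \textbf{31} (1980), 253--262.

\bibitem{Chevalley}
C. Chevalley, D\'emonstration d'une hypoth\`ese de M. Artin,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{11} (1935), 73--75.

\bibitem{Dieudonne}
J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables,
\emph{Arch. Math.} \textbf{1} (1949), 282--287.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman,
\emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.

\bibitem{RodmanSemrl}
L. Rodman, P. \v{S}emrl, A localization technique for linear preserver problems,
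\emph{Linear Algebra Appl.} \textbf{433} (2010), 2257--2268.

\bibitem{dSPaff}
C. de Seguins Pazzis, The affine preservers of non-singular matrices,
\emph{Arch. Math.} \textbf{95} (2010), 333--342; arXiv:1003.5675.

\bibitem{dSPsing}
C. de Seguins Pazzis, The singular linear preservers of non-singular matrices,
\emph{Linear Algebra Appl.} \textbf{433} (2010), 483--490; arXiv:1002.1732.

\bibitem{dSPrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace,
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151; arXiv:1004.0579.

\bibitem{dSPlarge}
C. de Seguins Pazzis, The linear preservers of non-singularity in a large space of matrices,
\emph{Linear Algebra Appl.} \textbf{436} (2012), 3507--3530; arXiv:1004.2467.

\bibitem{dSPclass}
C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank,
\emph{Israel J. Math.} \textbf{208} (2015), 219--259; arXiv:1004.0298.

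\bibitem{dSPrevisited}
C. de Seguins Pazzis, Large spaces of bounded rank matrices revisited,
\emph{Linear Algebra Appl.} \textbf{504} (2016), 124--189; arXiv:1507.05375.

\bibitem{Semrl}
P. \v{S}emrl, Invertibility preservers on central simple algebras,
\emph{J. Algebra} \textbf{408} (2014), 42--60.

\end{thebibliography}
\end{document}
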